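\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}[section]
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Near-optimal repair of MDS array codes needs exponential sub-packetization: Codes of bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the node size that an MDS array code needs in order to be repaired with nearly optimal bandwidth. Known codes come within a factor $1+\eps$ of the cut-set bound with sub-packetization $\exp(O(1/\eps))$, whereas the known exponential lower bounds assume $\eps=0$. We prove that, for a fixed number of parities, sub-packetization $\exp(\Omega(\min\{n,1/\eps\}))$ is necessary for every construction of bounded height. This class contains all constructions whose parity-check and repair matrices are sparse, or can be applied in linear time, with coefficients that are free parameters or roots of unity. Helpers may send linear combinations of their symbols, and the encoding matrices need not commute. The order of the exponent is optimal.

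The result follows from an inequality that holds for every linear MDS code over the complex numbers. It transfers to finite fields whose characteristic is at least a polynomial in the node size. We do not settle the problem for arbitrary codes over finite fields.
\end{abstract}

\section{Introduction}
An $(n,k,l)$ MDS array code stores $l$ field symbols on each of $n$ nodes and survives the loss of any $r=n-k$ of them. Rebuilding one node from the others requires the transmission of at least $(n-1)l/r$ symbols. This is the cut-set bound of \cite{Dimakis}, and codes that meet it are called minimum-storage regenerating (MSR) codes. Explicit MSR codes are known for all parameters \cite{YB1,YB2}, and Chen and Barg \cite{CB} constructed their counterparts for storage organized in racks.

The weak point of these codes is the sub-packetization $l$, which is exponential in the number of nodes, or of racks, when $r$ is fixed. This cannot be avoided. Exponential lower bounds were first proved for codes with optimal access \cite{TWB,BK}, and \cite{CB} gives one for the rack model. After the bound $\exp(\Omega(\sqrt{k/r}))$ of \cite{GTC}, Alrabiah and Guruswami \cite{AG} showed that every linear MSR code has $l\ge\exp(\Omega(k/r))$.

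\subsection{Near-optimal repair}
A system designer can accept a bandwidth slightly above the optimum. Guruswami and Rawat \cite{GR} constructed codes of any length that come within a factor $1+1/t$ of the cut-set bound with $l=r^t$. Rawat, Tamo, Guruswami and Efremenko \cite{RTGE} introduced $\eps$-MSR codes, in which each helper separately is within a factor $1+\eps$ of the optimum. Their sub-packetization is logarithmic in $n$ and again exponential in $1/\eps$. To determine the tradeoff between bandwidth, sub-packetization and field size is Open Problem 9 of the survey \cite{Survey}.

Much less is known in the converse direction. The argument of \cite{AG} counts linear maps that preserve the repair subspaces exactly, and it does not tolerate even one extra symbol from each helper. For $\eps$-MSR codes it is shown in \cite[Thm.~VIII.1]{RTGE} that $n\le(rl)^{(1+\eps)l/r+1}$, which does not force $l$ to grow as $\eps\to0$. The recent bounds of \cite{LW,Wu,ZLH} depend on the field size and treat one repair task at a time, so they do not reflect the conflict between the repair schemes of different nodes. We know of no published lower bound on $l$ that is superpolynomial in $1/\eps$.

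\subsection{Main results}
Constructions of array codes are commonly given by matrices whose entries are polynomials in some parameters. The bandwidth follows from polynomial identities, and the parameters are then chosen in a finite field so that certain determinants do not vanish. We call such a description a \emph{design} and attach to it a number $h$, its \emph{height}. The height is bounded if the matrices have a bounded number of terms per stored symbol, or can be applied with a bounded number of additions per stored symbol.

Our main result (Theorem~\ref{thm:main}) is that a design whose average repair bandwidth is $1+\eps$ times the cut-set bound satisfies
\begin{equation}\label{eq:intro}
\Big(\eps+\frac{r-1}{n}\Big)\log_2(rl)\ \ge\ C(r,h):=2^{-7}e^{-8-8(r+2)h}.
\end{equation}
For fixed $r$ and $h$ this says that $l\ge\exp(\Omega(\min\{n,1/\eps\}))$, and Section~\ref{sec:constr} shows that the exponent has the right order. The same conclusion holds for each individual code of bounded height over a prime field whose size is at least a suitable power of $rl$. It also extends to fewer than $n-1$ helpers.

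The bound is deduced from Theorem~\ref{thm:complex}, which applies to every linear MDS code over $\C$. We choose an inner product adapted to the code and its repair scheme at the same time. Near-optimal bandwidth then forces the projection associated with a helper to nearly commute with the projection associated with the repair of another node. For the failed node itself the commutator must be large. An entropy argument shows that this pattern needs exponential dimension.

The tools are borrowed from other areas. The choice of inner product is an instance of the method of Kempf and Ness \cite{KN}, familiar in complexity theory from \cite{Forster}. The entropy argument is a variant of Nayak's bound for random access codes \cite{Nayak}. Dimension bounds for nearly commuting qubits appear in \cite{CRSV}, and \cite{KW} applied random access codes to a classical coding problem. A passage from the rank metric to the Hilbert--Schmidt norm is also used, for groups, in \cite{NLS}. What is new here is the joint choice of inner product in Lemma~\ref{lem:balance}, the estimate of Lemma~\ref{lem:own}, and the resulting bound for repair.

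The result falls short of a bound for all linear codes. It says nothing about designs of large height, such as typical dense ones. Nor does it cover codes whose savings exist only in small characteristic or only for special values of the parameters. We treat homogeneous storage, that is, racks of size one. The constant in \eqref{eq:intro} is far too small to matter for short codes.

\section{Problem statement and structural lemmas}
Throughout, $r=n-k\ge2$, $k\ge r-1$ and $N=rl$. A linear array code over a field $F$ is the set of solutions $(c_1,\dots,c_n)\in(F^l)^n$ of
\[
H_1c_1+\dots+H_nc_n=0,
\]
where each $H_i$ is an $N\times l$ matrix. For $T\subset[n]$ let $H_T$ be the matrix with blocks $H_i$, $i\in T$. The code is MDS if $H_T$ is invertible whenever $|T|=r$.

\begin{definition}[{\sc Repair scheme}]
A repair scheme is a list of $l\times N$ matrices $M_1,\dots,M_n$ such that each $M_jH_j$ is invertible. When node $j$ fails, node $i$ communicates $M_jH_ic_i$, which takes $\beta_{ij}=\rk M_jH_i$ symbols. The \emph{overhead} $\eps$ of the scheme is defined by
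\[
\frac1n\sum_{j}\sum_{i\ne j}\beta_{ij}=(1+\eps)\frac{(n-1)l}{r}.
\]
\end{definition}

This definition covers all linear repair procedures. Indeed, if $c_j=\sum_{i\neq j}G_iS_ic_i$ on the code, then this relation is a combination $M$ of the parity checks, with $MH_j=I$ and $\rk MH_i\le\rk S_i$. The cut-set bound gives $\eps\ge0$. A bound for the average bandwidth applies in particular to $\eps$-MSR codes.

The symbols $\E_j$ and $\E_{i,j}$ denote averages over independent uniform indices in $[n]$, so that $i=j$ is included. The symbol $\E_T$ denotes the average over the $r$-subsets of $[n]$. Since $\beta_{jj}=l$, we have
\begin{equation}\label{eq:delta}
\E_{i,j}\,\beta_{ij}\le(1+\delta)\frac lr,\qquad\text{where }\ \delta:=\eps+\frac{r-1}{n}.
\end{equation}

\subsection{Designs and their height}
Let $\cO$ be the ring of integers of a number field, for instance $\Z$, and let $\cR=\cO[x_1^{\pm1},\dots,x_m^{\pm1}]$ with $m\ge0$.

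\begin{definition}[{\sc Design}]
A design is a list of matrices $H_i,M_j$ over $\cR$, of the sizes given above, such that all the determinants $\det H_T$, $|T|=r$, and $\det M_jH_j$ are nonzero. Its overhead is computed from the ranks over the fraction field of $\cR$.
\end{definition}

A homomorphism $\cR\to F$ that annihilates none of these determinants turns the design into an MDS code over $F$ with the same or smaller overhead. This is how a design produces codes over finite fields.

Let $\sigma:\cR\to\C$ be a random homomorphism. It embeds $\cO$ in a uniformly chosen way and sends the variables to independent uniform points of the unit circle. For a complex matrix $A$ put $w(A)=\ln\det(I+A^*A)$. By the Cauchy--Binet formula, $e^{w(A)}$ is the sum of the squared moduli of all square minors of $A$, including the empty one.

\begin{definition}[{\sc Height}]
The height of a design is the largest value of $\frac1l\E_\sigma w(\sigma A)$ as $A$ ranges over the matrices $H_i$ and $M_j$.
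\end{definition}

A \emph{term} is a monomial multiplied by a root of unity. An \emph{addition} forms $uy+u'y'$ from inputs or earlier results $y,y'$ and terms $u,u'$. A program consists of additions, and each of its outputs is zero or a term times an input or a result. The next statement is proved in Appendix~\ref{app:height}.

\begin{proposition}\label{prop:height}
(a) If the entries of each matrix $H_i,M_j$ are sums of terms, at most $\Delta l$ of them in the whole matrix, then $h\le2\ln(1+\Delta)$.

(b) If each of these matrices can be applied to a vector with at most $Kl$ additions, then $h\le K\ln4+\ln(e(r+1))$.
\end{proposition}

For example, with $n-1$ helpers and the field elements regarded as variables, Construction~1 of \cite{YB1} has $\Delta=r$, and the code of \cite[Sec.~IV-A]{CB} has $\Delta\le2r$.

\subsection{The defect of a complex code}
Now let $F=\C$. Put $v(H_i)=\ln\det(H_i^*H_i)$ and $v(M_j)=\ln\det(M_jM_j^*)$. Note that $v\le w$.

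\begin{definition}[{\sc Defect}]
The defect of a complex MDS code with a repair scheme is
\begin{equation}\label{eq:defect}
\kappa=\frac1l\,\E_j\Big[v(H_j)+v(M_j)-\ln|\det M_jH_j|^2\Big]+\frac1l\,\E_T\Big[\sum_{i\in T}v(H_i)-\ln|\det H_T|^2\Big].
\end{equation}
\end{definition}

Neither $\kappa$ nor the ranks $\beta_{ij}$ change if $H_i$ is multiplied on the right, or $M_j$ on the left, by an invertible matrix. We may therefore assume that
\begin{equation}\label{eq:ortho}
H_i^*H_i=M_jM_j^*=I\quad\text{for all }i,j.
\end{equation}
Then all the determinants in \eqref{eq:defect} have modulus at most $1$, so $\kappa\ge0$. The defect is an averaged logarithmic condition number. If \eqref{eq:ortho} holds and the inverses of all $H_T$ and $M_jH_j$ have operator norm at most $\Gamma$, then $\kappa\le2(r+1)\ln\Gamma$.

\subsection{Nearly commuting projections}
Below $\|\cdot\|$ is the Hilbert--Schmidt norm and $[X,P]=XP-PX$. The following dimension bound is proved in Appendix~\ref{app:entropy}.

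\begin{proposition}\label{prop:entropy}
Let $X_1,\dots,X_n,P_1,\dots,P_n$ be orthogonal projections on $\C^N$, and let $a>0$, $b\ge0$. If
\[
\E_{i,j}\|[X_i,P_j]\|^2\le aN\qquad\text{and}\qquad\E_j\|[X_j,P_j]\|^2\ge bN,
\]
then $\log_2N\ge b^2/(16a)$.
\end{proposition}

\section{A lower bound for complex codes}

\begin{theorem}\label{thm:complex}
Every $(n,k,l)$ MDS array code over $\C$ with a repair scheme of overhead $\eps$ and defect $\kappa$ satisfies
\[
\Big(\eps+\frac{r-1}{n}\Big)\log_2(rl)\ \ge\ 2^{-7}e^{-8(\kappa+1)}.
\]
\end{theorem}

Under \eqref{eq:ortho}, the matrices $X_i=H_iH_i^*$ and $P_j=M_j^*M_j$ are orthogonal projections of rank $l$ on $\C^N$, and $\tr X_iP_j\le\beta_{ij}$. The first lemma makes this inequality nearly tight on average.

\begin{lemma}\label{lem:balance}
There is a complex MDS code with a repair scheme, with the same parameters $n,k,l$, that satisfies \eqref{eq:ortho}, has $\rk M_jH_i\le\beta_{ij}$ for all $i,j$, has defect at most $\kappa$, and satisfies
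\begin{equation}\label{eq:trace}
\E_{i,j}\tr X_iP_j\ge l/r.
\end{equation}
\end{lemma}
\begin{IEEEproof}
The lists of matrices that satisfy \eqref{eq:ortho} and $\rk M_jH_i\le\beta_{ij}$ form a nonempty compact set. On this set, \eqref{eq:defect} is a continuous function with values in $[0,\infty]$. Choose a list at which it is minimal. The minimum is at most $\kappa$, so none of the determinants vanishes, and the list is an MDS code with a repair scheme.

Let $Z$ be a Hermitian $N\times N$ matrix and let $t$ be real. Replace $H_i$ by $e^{tZ/2}H_i$ and $M_j$ by $M_je^{-tZ/2}$. The products $M_jH_i$ do not change. After restoring \eqref{eq:ortho} we obtain another point of the compact set, so the defect is minimal at $t=0$. At $t=0$ the derivatives of $v(H_i)$, $v(M_j)$ and $\ln|\det H_T|^2$ are $\tr ZX_i$, $-\tr ZP_j$ and $\tr Z$, respectively. With $\bar X=\E_iX_i$ and $\bar P=\E_jP_j$ we get
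\[
\tr Z\big[(\bar X-\bar P)+(r\bar X-I)\big]=0
\]
for every $Z$. Hence $(r+1)\bar X=\bar P+I$. Since $\tr\bar P=l$, the Cauchy--Schwarz inequality gives $\tr\bar P^2\ge l^2/N=l/r$. Therefore
\[
\E_{i,j}\tr X_iP_j=\tr\bar X\bar P=\frac{\tr\bar P^2+l}{r+1}\ge\frac lr.
\]
\end{IEEEproof}

For the rest of this section we work with the code given by Lemma~\ref{lem:balance}, keeping the original values of $\delta$ and $\kappa$. The matrix $H_i^*P_jH_i$ has $l$ eigenvalues $\mu\in[0,1]$, of which at most $\beta_{ij}$ are nonzero. Summing over these eigenvalues, put
\[
\tau_{ij}=\sum_\mu\mu=\tr X_iP_j,\qquad q_{ij}=\sum_\mu\mu(1-\mu)=\tr X_iP_j-\tr(X_iP_j)^2=\tfrac12\|[X_i,P_j]\|^2.
\]
Each nonzero $\mu$ contributes at most $1-\mu$ to $q_{ij}$, so $q_{ij}\le\beta_{ij}-\tau_{ij}$. By \eqref{eq:delta} and \eqref{eq:trace},
\begin{equation}\label{eq:small}
\E_{i,j}\,q_{ij}\le\delta l/r.
\end{equation}

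Define $\gamma$ by $\E_j\,q_{jj}=\gamma l$. We now show that $\gamma$ and $\delta$ cannot both be small. If $X_j$ nearly commuted with $P_j$, then solvability of the repair equations would force $\tau_{jj}\approx l$, while the MDS property would limit $\tau_{jj}$ to about $l/r$.

\begin{lemma}\label{lem:own}
We have $2\gamma+\delta\ge e^{-4(\kappa+1)}$.
\end{lemma}
\begin{IEEEproof}
Put $\lambda=2\gamma+\delta$. Then $\lambda>0$, and we may assume that $\lambda<1$. Let $L=\ln(1/\lambda)$ and $\varphi(\mu)=-\ln(1-\mu+\lambda\mu)$. On $[0,1]$ we have $\varphi\ge0$ and $\varphi'\le1/\lambda$, and $\varphi(1)=L$. Thus $\varphi(\mu)\ge L-(1-\mu)/\lambda$, and so
\begin{equation}\label{eq:phi}
\varphi(\mu)\ge\mu\varphi(\mu)\ge\mu L-\mu(1-\mu)/\lambda.
\end{equation}
Write $\tau=\E_j\tau_{jj}\le l$ and $\theta=(n-r)/(n-1)$. The assumption $k\ge r-1$ gives $1/2\le\theta\le1$.

\emph{The repair determinants.} The number $|\det M_jH_j|^2$ is the product of the eigenvalues of $H_j^*P_jH_j$. Since $-\ln\mu\ge\varphi(1-\mu)$, inequality \eqref{eq:phi} applied to $1-\mu$ gives
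\begin{equation}\label{eq:first}
-\E_j\ln|\det M_jH_j|^2\ge L(l-\tau)-\frac{\gamma l}{\lambda}\ge\theta L(l-\tau)-\frac{\gamma l}{\lambda}.
\end{equation}

\emph{The MDS determinants.} Let $|T|=r$, $j\in T$ and $G=I-(1-\lambda)P_j$. Then $G$ is positive definite and $\det G=\lambda^l$. The determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks (Fischer's inequality). Applied to $H_T^*GH_T$, this gives
\[
\lambda^l\,|\det H_T|^2\le\prod_{i\in T}\det(H_i^*GH_i).
\]
The $i$th factor on the right is the product of $e^{-\varphi(\mu)}$ over the eigenvalues of $H_i^*P_jH_i$. By \eqref{eq:phi},
\begin{equation}\label{eq:oneT}
-\ln|\det H_T|^2\ge L\Big(\sum_{i\in T}\tau_{ij}-l\Big)-\frac1\lambda\sum_{i\in T}q_{ij}.
\end{equation}
Choose $T$ uniformly and $j$ uniformly in $T$. By \eqref{eq:trace}, the mean of $\tau_{ij}$ over the pairs $i\ne j$ is at least $(nl/r-\tau)/(n-1)$. Hence
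\[
\E\sum_{i\in T}\tau_{ij}-l\ \ge\ \tau+(r-1)\frac{nl/r-\tau}{n-1}-l\ =\ \theta\Big(\tau-\frac lr\Big).
\]
By \eqref{eq:small},
\[
\E\sum_{i\in T}q_{ij}\ \le\ \gamma l+(r-1)\frac{n}{n-1}\cdot\frac{\delta l}{r}\ \le\ (\gamma+\delta)l.
\]
Thus the average of \eqref{eq:oneT} yields
\begin{equation}\label{eq:second}
-\E_T\ln|\det H_T|^2\ge\theta L\Big(\tau-\frac lr\Big)-\frac{(\gamma+\delta)l}{\lambda}.
\end{equation}

The left-hand sides of \eqref{eq:first} and \eqref{eq:second} add up to at most $\kappa l$, and $\tau$ cancels on the right. We obtain
\[
\kappa\ge\theta\Big(1-\frac1r\Big)L-\frac{2\gamma+\delta}{\lambda}\ge\frac L4-1,
\]
which is the claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:complex}]
Let $\eta=e^{-4(\kappa+1)}\le1$. If $\delta\ge\eta/2$, the theorem holds because $\log_2(rl)\ge1$. Otherwise $\gamma\ge\eta/4$ by Lemma~\ref{lem:own}. By \eqref{eq:small} and the definition of $\gamma$, Proposition~\ref{prop:entropy} applies with $a=2\delta/r^2$ and $b=2\gamma/r$. It gives
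\[
\log_2(rl)\ge\frac{\gamma^2}{8\delta}\ge\frac{\eta^2}{128\,\delta}.
\]
\end{IEEEproof}

\section{Designs and codes over finite fields}
A design of small height has a complex specialization of small defect. The reason is the following standard property of the Mahler measure.

\begin{lemma}\label{lem:mahler}
If $f\in\cR$ is nonzero, then $\E_\sigma\ln|\sigma f|\ge0$.
\end{lemma}
\begin{IEEEproof}
The product $g$ of the conjugates of $f$ is a nonzero Laurent polynomial with coefficients in $\Z$. The quantity $\E_\sigma\ln|\sigma f|$ is the mean of $\ln|g|$ over the unit torus, divided by the degree of the number field. By Jensen's formula, this mean does not increase when $g$ is replaced by its leading coefficient with respect to one variable. After $m$ such steps we reach a nonzero integer.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
Consider a design of height at most $h$, and let $C(r,h)=2^{-7}e^{-8-8(r+2)h}$.

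(a) Its overhead $\eps$ satisfies
\[
\Big(\eps+\frac{r-1}{n}\Big)\log_2(rl)\ge C(r,h).
\]

(b) Suppose that $\cO=\Z$, and let $p$ be a prime modulo which all $\det H_T$ and $\det M_jH_j$ are nonzero. Let $\eps_p$ be the overhead computed from the ranks over $\mathbb F_p(x_1,\dots,x_m)$. Then
\[
\Big(\eps_p+\frac{r-1}{n}+\frac{rh}{\ln p}\Big)\log_2(rl)\ge C(r,h).
\]
\end{theorem}
\begin{IEEEproof}
(a) For almost every $\sigma$, the matrices $\sigma H_i,\sigma M_j$ form a complex MDS code with a repair scheme of overhead at most $\eps$. Bound its defect from above by replacing $v$ with $w$ in \eqref{eq:defect}, and take the expectation over $\sigma$. The terms with $w$ contribute at most $(r+2)h$. The terms with determinants contribute at most $0$ by Lemma~\ref{lem:mahler}. Hence some $\sigma$ gives a code with $\kappa\le(r+2)h$, and Theorem~\ref{thm:complex} applies.

(b) Let $\beta$ and $\beta'$ be the ranks of $M_jH_i$ in characteristic $0$ and in characteristic $p$. Let $f$ be a nonzero $\beta\times\beta$ minor of $M_jH_i$. The corresponding submatrix has rank at most $\beta'$ modulo $p$. Its Smith form over the discrete valuation ring $\cR_{(p)}$ shows that $p^{\beta-\beta'}$ divides $f$ there. Since $p$ is a prime element of $\cR$, it also divides $f$ in $\cR$. By Lemma~\ref{lem:mahler} applied to the quotient,
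\[
\E_\sigma\ln|\sigma f|\ge(\beta-\beta')\ln p.
\]
On the other hand, the Cauchy--Binet formula and the Cauchy--Schwarz inequality give $|\sigma f|^2\le e^{w(\sigma M_j)+w(\sigma H_i)}$, so the left-hand side is at most $hl$. Thus $\beta\le\beta'+hl/\ln p$ for all $i,j$. This gives $\eps\le\eps_p+rh/\ln p$, and the claim follows from (a).
\end{IEEEproof}

For $m=0$, part (b) concerns a single code over $\mathbb F_p$, with no assumption on its bandwidth in other characteristics. If its matrices have integer representatives of height at most $h$, and $\ln p\ge2rh\log_2(rl)/C(r,h)$, then \eqref{eq:intro} holds for this code with $C(r,h)/2$ on the right.

Theorem~\ref{thm:main} and Proposition~\ref{prop:height} together give a tradeoff between bandwidth, node size and computation.

\begin{corollary}
Fix $r$. A design with at most $\Delta l$ terms in each matrix satisfies
\[
\log_2(rl)\ge\frac{2^{-7}e^{-8}}{\delta\,(1+\Delta)^{16(r+2)}},\qquad\delta=\eps+\frac{r-1}{n}.
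\]
A design whose matrices can be applied with at most $Kl$ additions satisfies $\log_2(rl)\ge2^{-O(K+1)}/\delta$. In particular, a family of designs with $\delta\to0$ and $l$ polynomial in $1/\delta$ must have $\Delta\ge(1/\delta)^{\Omega(1)}$ and $K=\Omega(\log(1/\delta))$.
\end{corollary}

The bound extends to repair from $d<n-1$ helpers. It is enough to look at one set of $d+1$ nodes.

\begin{proposition}
Let $s=d-k+1\ge2$, and let $\cI\subset[n]$ have size $d+1$. Suppose that a design of height at most $h$ has repair matrices $M_j$ for $j\in\cI$ only, with $M_jH_i=0$ for $i\notin\cI$. If their average bandwidth is $(1+\eps)dl/s$, then
\[
\Big(\eps+\frac{s-1}{d+1}\Big)\log_2(sl)\ge C(r,h).
\]
\end{proposition}
\begin{IEEEproof}
Apply $\sigma$, and let $B=[n]\setminus\cI$. Let $Y$ be an $sl\times N$ matrix with orthonormal rows such that $YH_B=0$. Then $M_j=M_jY^*Y$. The matrices $YH_i$ and $M_jY^*$, $i,j\in\cI$, therefore form a $(d+1,k,l)$ MDS code with a repair scheme and the same products $M_jH_i$. We have $v(YH_i)\le w(H_i)$ and $v(M_jY^*)\le w(M_j)$. For an $s$-subset $T\subset\cI$, Fischer's inequality gives
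\[
-\ln|\det YH_T|^2=\ln\det(H_B^*H_B)-\ln|\det H_{T\cup B}|^2\le\sum_{i\in B}w(H_i)-\ln|\det H_{T\cup B}|^2.
\]
Since $s+|B|=r$, the expected defect is again at most $(r+2)h$. Now apply Theorem~\ref{thm:complex}.
\end{IEEEproof}

\section{A design that attains the bound}\label{sec:constr}
To see that the order of the bound is right, we verify that a known type of code has small height. The design below is Construction~1 of \cite{YB1} with each digit shared by several nodes, in the manner of the duplicated zigzag codes of \cite{Zigzag}.

\begin{construction}\label{con:upper}
{\rm Let $t\ge1$ and $l=r^t$. Index the symbols of a node by $a=(a_0,\dots,a_{t-1})\in[r]^t$, and put $e(i)=i\bmod t$. With variables $x_{i,b}$, $i\in[n]$, $b\in[r]$, the parity checks are
\[
\sum_{i=1}^n x_{i,a_{e(i)}}^{\,u}\,c_{i,a}=0,\qquad u=0,\dots,r-1,\quad a\in[r]^t.
\]
The matrix $M_j$ sums these checks over the digit $a_{e(j)}$, for each $u$ and each value of the other digits.}
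\end{construction}

\begin{proposition}
Construction~\ref{con:upper} is a design of height at most $2\ln(1+r)$ and overhead at most $(r-1)/t$.
\end{proposition}
\begin{IEEEproof}
Up to the order of rows and columns, the matrices $H_T$ and $M_jH_j$ are block diagonal, with Vandermonde blocks in distinct variables. Their determinants are therefore nonzero. Each $H_i$ and each $M_j$ contains $rl$ terms, so Proposition~\ref{prop:height}(a) bounds the height.

If $e(i)\ne e(j)$, then $M_jH_ic_i$ depends only on the $l/r$ sums of the symbols $c_{i,a}$ over the digit $a_{e(j)}$. At most $(n-1)/t$ helpers have $e(i)=e(j)$, and each of them sends $l$ symbols. The bandwidth is thus at most $(1+(r-1)/t)(n-1)l/r$.
\end{IEEEproof}

Fix $r$ and $h\ge2\ln(1+r)$, and let $n\ge2(r-1)\log_2(rl)/C(r,h)$. By this proposition and Theorem~\ref{thm:main}, the least overhead of a design of height at most $h$ and sub-packetization at most $l$ is $\Theta(1/\log l)$. Whether the same is true without a bound on the height, or in a fixed characteristic, remains open.

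\appendices
\section{Proof of Proposition~\ref{prop:height}}\label{app:height}
Every $\sigma$ sends a term to a complex number of modulus $1$. Let $A$ be the image under $\sigma$ of one of the matrices.

(a) Transposition does not change $w$, so assume that $A$ has $l$ columns. Let column $b$ contain $t_b$ terms. By Hadamard's inequality and the inequality of the means,
\[
\det(I+A^*A)\le\prod_{b=1}^l(1+t_b^2)\le\prod_{b=1}^l(1+t_b)^2\le(1+\Delta)^{2l}.
\]

(b) We use Morgenstern's argument \cite{Morgenstern}. Write the inputs and the results of the program as the rows of a matrix of linear forms. At the start this is the identity matrix. A minor that involves a newly added row is a sum of two numbers, each of which is zero or has the modulus of an earlier minor. So one addition at most doubles the largest modulus of a minor, and all minors of $A$ have modulus at most $2^{Kl}$. The number of square minors of $A$ is $\binom{N+l}{l}\le(e(r+1))^l$, and the bound follows.

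\section{Proof of Proposition~\ref{prop:entropy}}\label{app:entropy}
Let $S$ denote von Neumann entropy in bits. We use Holevo's bound \cite{Holevo} in the following form. Suppose that a uniform bit selects one of two density operators $\omega,\omega'$, and the selected state is measured. Then the mutual information between the bit and the outcome is at most
\[
S\Big(\frac{\omega+\omega'}{2}\Big)-\frac{S(\omega)+S(\omega')}{2}.
\]
If some outcome has probabilities $\pi$ and $\pi'$ in the two cases, then the mutual information is at least $\frac12(\sqrt{\pi'}-\sqrt\pi)^2$. This follows by applying, to each outcome, the bound $2\sqrt{y(1-y)}$ on the binary entropy of $y$ \cite{Lin}.

Let $R_i=I-2X_i$, a unitary involution. Choose independent uniform indices $j_1,j_2,\dots\in[n]$ and independent uniform bits $\xi_1,\xi_2,\dots$, and put
\[
V_t=R_{j_t}^{\xi_t}\cdots R_{j_1}^{\xi_1},\qquad V_0=I.
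\]
Regard $V_t/\sqrt N$ as a unit vector in the $N^2$-dimensional Hilbert space of $N\times N$ matrices. For fixed indices, let $\omega_t$ be the average over the bits of the projection onto this vector. Then $S(\omega_0)=0$ and $S(\omega_t)\le2\log_2N$.

Fix $t$ and write $j=j_{t+1}$, $R=R_j$ and $P=P_j$. We have $\omega_{t+1}=(\omega_t+\omega_t')/2$, where $\omega_t'$ is the conjugate of $\omega_t$ by the unitary map $Z\mapsto RZ$. In particular $S(\omega_t')=S(\omega_t)$. Measure with the orthogonal projection
\[
Z\mapsto PZ(I-P)+(I-P)ZP
\]
and its complement. The image of $Z$ has norm $\|[Z,P]\|$, so the first outcome has probabilities
\[
\pi=\frac1N\E_\xi\|[V_t,P]\|^2\qquad\text{and}\qquad\pi'=\frac1N\E_\xi\|[RV_t,P]\|^2
\]
in the states $\omega_t$ and $\omega_t'$. Let $q=\|[R,P]\|^2/N=4\|[X_j,P_j]\|^2/N$. From $[RV_t,P]=[R,P]V_t+R[V_t,P]$ and the triangle inequality we get $\sqrt{\pi'}\ge\sqrt q-\sqrt\pi$. For $y,z\ge0$ we have $\max\{y-z,0\}^2\ge y^2/2-z^2$. Holevo's bound therefore gives
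\begin{equation}\label{eq:gain}
S(\omega_{t+1})-S(\omega_t)\ge\tfrac12\max\{\sqrt q-2\sqrt\pi,0\}^2\ge\frac q4-2\pi.
\end{equation}

We now average over the indices. By assumption, $\E q\ge4b$. To bound $\E\pi$, let $\Lambda_i(Z)=(Z+R_iZR_i)/2$. This is an orthogonal projection on the space of matrices, and $\|(1-\Lambda_i)P\|=\|[X_i,P]\|$. The operator $\Lambda=\E_i\Lambda_i$ satisfies $0\le\Lambda\le1$, and hence $1-\Lambda^t\le t(1-\Lambda)$.

For unitary $V$ we have $\|[V,P]\|^2=2\langle P,P-VPV^*\rangle$. The index $j$ is independent of $V_t$, so, given $j$, the mean of $V_tPV_t^*$ is $\Lambda^tP$. Thus
\[
\E[\pi\mid j]=\frac2N\langle P,(1-\Lambda^t)P\rangle\le\frac{2t}N\langle P,(1-\Lambda)P\rangle=\frac{2t}{N}\,\E_i\|[X_i,P_j]\|^2,
\]
and so $\E\pi\le2ta$. By \eqref{eq:gain}, the expected entropy grows by at least $b-4ta$ from step $t$ to step $t+1$. Summing over $0\le t\le b/(4a)$, we obtain
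\[
2\log_2N\ge\sum_{t=0}^{\lfloor b/(4a)\rfloor}(b-4ta)\ge\int_0^{b/(4a)}(b-4ay)\,dy=\frac{b^2}{8a}.
\]
This proves the proposition.

\end{document}
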